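\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Apt}{Apt}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\avg}{avg}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathrm{H}}
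\newcommand\II{\mathrm{I}}
\newcommand\hh{\mathrm{h}}
\newcommand\bG{\mathbf{G}}
\newcommand\bK{\mathbf{K}}
\newcommand\bN{\mathbf{N}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bV{\mathbf{V}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fH{\mathfrak{H}}
\newcommand\fM{\mathfrak{M}}
\newcommand\ok{\overline{k}}
\newcommand\ov[1]{\overline{#1}}

\title{Apartments detect all correlations in a Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a nonlinear form of the irreducibility of the Steinberg representation for split adjoint groups over infinite perfect fields. In an invariant random labeling of the Tits building, any correlation among chambers forces a correlation around a single apartment. Consequences include a de Finetti theorem for buildings and a Chung--Graham--Wilson theorem for sets of flags over finite fields.
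\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a split semisimple adjoint group over an infinite field $k$, such as $\PGL_n$, and put $G=\bG(k)$. The Steinberg representation of $G$ is spanned by the apartments of the Tits building, each viewed as a signed sum of chambers. Putman--Snowden \cite{PS} proved that it is irreducible. Thus an invariant system of linear relations on it, if it says anything at all, says that apartments vanish. We show that linearity is not needed for this phenomenon. When $k$ is perfect, apartments detect every invariant statistical dependence among chambers. Irreducibility is recovered by applying this to Haar measure on a compact abelian group.

\subsection{Background}

\subsubsection{Chambers and apartments}
Let $T\subset B\subset G$ be the $k$-points of a split maximal torus and a Borel subgroup. Let $W$ be the Weyl group and $\ell$ its length function. The chambers of the building form the set $\Ch=G/B$, with base point $c_0$. The apartments are the translates of $\{wc_0 \mid w\in W\}$, and a panel is a face of codimension one of a chamber. For $\PGL_n$, a chamber is a complete flag in $k^n$, and an apartment consists of the $n!$ flags obtained by ordering a basis.

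For a field $\F$, the Steinberg representation is the subspace of $\F[\Ch]$ spanned by the translates of $\sum_w(-1)^{\ell(w)}wc_0$. Its irreducibility was proved for $k=\ov{\F}_q$ by Xi \cite{Xi} and Yang \cite{Yang}, and for all reductive groups over infinite fields in \cite{PS}. Dong \cite{Dong} went on to find the composition factors of $\F[\Ch]$ for algebraically closed $k$.

\subsubsection{Random labelings}
A \emph{$G$-system} is a probability space $\Omega$ with a measure-preserving action of the abstract group $G$. For a simplex $\sigma$ of the building, a \emph{$\sigma$-function} is an element of $L^\infty(\Omega)$ fixed by the stabilizer of $\sigma$. For instance, $\Omega$ could be the space of all colorings of the chambers, equipped with an invariant measure. Any bounded function of the color of $c$ is then a $c$-function.

If $f$ is a $c_0$-function and $w\in W$, then $wf$ is a well-defined $wc_0$-function. Put $f^{[w]}=wf$ if $\ell(w)$ is even and $f^{[w]}=\ov{wf}$ if $\ell(w)$ is odd. The \emph{apartment correlation} of $f$ is
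\[\Apt(f)=\int_\Omega\ \prod_{w\in W}f^{[w]}.\]

\begin{example}
For $\PGL_3$, the building is the incidence graph of the projective plane, chambers are edges, and apartments are hexagons. Give each vertex an independent random sign, and label each edge by the product of the signs at its ends. The labels of any five edges are independent, but the product of the labels around any cycle is $1$. In particular, the label $f$ of $c_0$ has $\Apt(f)=1$.
\end{example}

\subsubsection{Exchangeability and quasirandomness}
A product of $r$ sets is the set of chambers of a building whose apartments are $2\times\cdots\times 2$ boxes. In that setting it is a basic fact that boxes control all correlations. This underlies the theory of quasirandom graphs \cite{CGW} and hypergraphs \cite{Gowers}, and is reflected in the structure of exchangeable arrays \cite{Aldous}. The proof moves one coordinate while holding the others fixed. Nothing like this is possible in the building of $\bG$, since a large generic configuration of flags has trivial stabilizer and has moduli such as cross-ratios. The symmetry available to us is closer to that of the strongly stationary processes of Jenvey \cite{Jenvey} and Frantzikinakis \cite{FrStrong}, which are invariant under translations and dilations. Those processes can have dependencies that first appear in arbitrarily large configurations.

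\subsection{Main theorems}

\begin{maintheorem}\label{thm:A}
Let $\bG$ be a split semisimple adjoint group over an infinite perfect field. Let $c_0,c_1,\ldots,c_n$ be distinct chambers, and let $f_i$ be a $c_i$-function on a $G$-system for each $i$. If $\Apt(f_0)=0$, then $\int f_0f_1\cdots f_n=0$.
\end{maintheorem}

The chambers may be in any position, and may share faces. Since $\Apt(f_0)$ is itself an integral of this kind, the hypothesis cannot be weakened. Our next two theorems are consequences of Theorem~\ref{thm:A} and of its refinement for faces (Theorem~\ref{thm:faces}).

\begin{maintheorem}\label{thm:B}
Let $\bG$ be as in Theorem~\ref{thm:A}. Let $S$ be a $G$-invariant random set of chambers that contains each chamber with probability $\rho$. Then $S$ contains a given apartment with probability at least $\rho^{|W|}$. Equality holds if and only if the events $\{c\in S\}$ are mutually independent.
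\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $\bG$ be as in Theorem~\ref{thm:A}. In a $G$-invariant random labeling of the vertices of the building by real numbers, the labels are conditionally independent given the $\sigma$-algebra of $G$-invariant events.
\end{maintheorem}

\begin{remark}
We use adjointness only to know that each root maps $T$ onto $k^\times$, so the results also hold for $\GL_n$, and for $\SL_n$ when $n\geq 3$. Unlike \cite{PS}, we do not treat nonsplit groups or imperfect fields.
\end{remark}

\subsection{The linear case}
Theorem~\ref{thm:A} implies that the Steinberg representation of $G$ is irreducible over every field $\F$. Indeed, let $R$ be a nonzero subrepresentation. It contains an element $\sum_{i=0}^n a_ic_i$ with the $c_i$ distinct and $a_0=1$. Let $\Omega$ be the Pontryagin dual of the discrete abelian group $\F[\Ch]/R$, with Haar measure, and let $f_i$ be the character of $\Omega$ given by $a_ic_i$. Then $f_0\cdots f_n=1$, so $\Apt(f_0)\neq0$. A character with nonzero integral is trivial, so $\sum_w(-1)^{\ell(w)}wc_0\in R$. Hence $R$ is everything.

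\subsection{Finite fields}
An ultraproduct of larger and larger finite fields is infinite and perfect, so Theorem~\ref{thm:A} also has content for finite groups. Fix a root system, and let $G_q$ and $\Ch_q$ be the corresponding split adjoint group and set of chambers over $\F_q$.

\begin{maintheorem}\label{thm:D}
Let $q\to\infty$ along a sequence of prime powers, and let $S_q\subset\Ch_q$ satisfy $|S_q|/|\Ch_q|\to\rho$. The following are equivalent.
\begin{enumerate}
\item The proportion of apartments contained in $S_q$ tends to $\rho^{|W|}$.
\item For each $n$, the proportion of $g\in G_q$ with $gc_1,\ldots,gc_n\in S_q$ tends to $\rho^n$, uniformly over all distinct $c_1,\ldots,c_n\in\Ch_q$.
\item We have $|S_q\cap K(\Sigma)|=\rho|K(\Sigma)|+o(|\Ch_q|)$ uniformly over all sets $\Sigma$ of panels, where $K(\Sigma)$ is the set of chambers all of whose panels lie in $\Sigma$.
\end{enumerate}
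\end{maintheorem}

For example, a set of point-line flags in $\mathbb{P}^2(\F_q)$ with the expected number of triangles has the expected number of projective copies of every configuration of bounded size. In rank two we also prove a result about arbitrary sets of flags: up to $o(1)$, the frequency of a configuration depends only on its incidence graph (Corollary~\ref{cor:ranktwo}). Our method gives no rates of convergence.

\subsection{Outline of proof of Theorem~\ref{thm:A}}\label{sec:outline}
The $c_i$ are defined over a countable infinite perfect subfield. We may restrict to it, and replace $\Omega$ by the joint law of the translates of the $f_i$. So assume that $k$ is countable and that $\Omega$ is a standard probability space.

For a nilpotent subgroup $N\subset G$, let $\Pi_N$ be its Pinsker factor, the largest sub-$\sigma$-algebra on which $N$ has zero entropy (see \S\ref{sec:entropy}). Call a function $f$ \emph{$N$-dependent} if $\E(f|\Pi_N)\neq0$. For $N=1$, this says that $\int f\neq0$. A function fixed by an infinite subgroup of $N$ is $\Pi_N$-measurable, so for bounded $f$ and $g$ we have:
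\begin{equation}\label{eq:drop}
\parbox{0.8\textwidth}{if $fg$ is $N$-dependent and $g$ is fixed by an infinite subgroup of $N$, then $f$ is $N$-dependent.}
\end{equation}

For a root $\beta$, let $U_\beta\subset G$ be its root group and $s_\beta$ its reflection. For a cocharacter $\lambda$ of the torus, let $\bV_\lambda$ be the unipotent group generated by the root groups with $\langle\beta,\lambda\rangle>0$. The action of $\lambda$ on $\bV_\lambda$ is positive in the sense of \cite{PS}, and as there, this positivity drives the argument. The proof rests on two propositions.

\begin{proposition}\label{prop:start}
Let $f_0,\ldots,f_n$ be bounded functions fixed by $\lambda(k^\times)$, and let $v_1,\ldots,v_n$ be nonidentity elements of $V=\bV_\lambda(k)$. If $\int f_0\prod_{i=1}^n v_if_i\neq0$, then $f_0$ is $V$-dependent.
\end{proposition}

\begin{proposition}\label{prop:wall}
Let $\beta$ be a root with $\langle\beta,\lambda\rangle=0$, and let $\bN\subset\bV_\lambda$ be a smooth connected subgroup normalized by $TU_{-\beta}$. Put $N=\bN(k)$. Let $f$ be a bounded function fixed by $TU_\beta$. If $f$ is $NU_{-\beta}$-dependent, then $f\cdot\ov{s_\beta f}$ is $N$-dependent.
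\end{proposition}

If $\int f_0\cdots f_n\neq0$, then Proposition~\ref{prop:start} shows that $f_0$ is dependent for the unipotent radical of the opposite Borel subgroup. Proposition~\ref{prop:wall} removes one root group at the cost of reflecting our function across a wall. We do this once for each wall. For $\PGL_3$, the groups have dimensions $3,2,1,0$, and the functions are products over $1,2,4,6$ edges of a hexagon. The last stage says that $\Apt(f_0)\neq0$.

\subsection{Comments on Proposition~\ref{prop:wall}}
When $N=1$, this is a statement about the projective line, and we prove it with the structure theory of Host--Kra \cite{HK}. In general one would like to repeat that argument relative to $\Pi_N$. The obstacle is that the rank one group attached to $\beta$ need not normalize $N$. It moves $N$ in a family $N_y$ parametrized by the projective line. We show that the factors attached to the $N_y$ have a common invariant core, and that outside this core they overlap with bounded multiplicity. An entropy count then lets us replace $\Pi_N$ by the core.

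\subsection{Outline}
We deduce Theorem~\ref{thm:A} from the two propositions in \S\ref{sec:buildings}, and the other main theorems in \S\ref{sec:applications}. Background from ergodic theory is in \S\ref{sec:ergodic}. We study unipotent groups in \S\ref{sec:curves} and \S\ref{sec:systems}, ending with the proof of Proposition~\ref{prop:start}. Proposition~\ref{prop:wall} is proved in \S\ref{sec:rankone} and \S\ref{sec:wall}.

\subsection{Conventions}
Bold letters denote algebraic groups, and the corresponding plain letters denote their $k$-points. The field $k$ is infinite and perfect. From \S\ref{sec:ergodic} on, $k$ is countable and all probability spaces are standard. We write $\avg_s$ for the averages over $s$ along a fixed F\o lner sequence in $(k,+)$.

\section{Buildings and foldings}\label{sec:buildings}

In this section we prove Theorem~\ref{thm:A}, assuming Propositions~\ref{prop:start} and~\ref{prop:wall}. Our references are \cite{Borel} for algebraic groups and \cite{BB} for Coxeter groups. Let $\Phi^+$ and $\Delta$ be the positive and simple roots. For $J\subset\Delta$, let $\Phi_J^+$, $W_J$, and $P_J$ be the associated positive roots, Weyl group, and standard parabolic subgroup, and let $w_J$ be the longest element of $W_J$.

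\subsection{Walls}\label{sec:walls}
Let $\beta$ be a root, and let $L=L_\beta$ be generated by $T$ and $U_{\pm\beta}$. Identify $Y=L/TU_\beta$ with $k\cup\{\infty\}$ so that $TU_\beta$ fixes $0$, the reflection $s_\beta$ swaps $0$ and $\infty$, and $U_{-\beta}$ acts by translations. Since $\beta(T)=k^\times$, the group $L$ induces all of $\PGL_2(k)$ on $Y$. If $f$ is fixed by $TU_\beta$ and $x=l\cdot0$ with $l\in L$, put $f(x)=lf$. Let $\pi$ be the orthogonal projection onto the $L$-fixed vectors of $L^2(\Omega)$.

\begin{lemma}\label{lem:pair}
Let $f,g\in L^2(\Omega)$ be fixed by $TU_\beta$. The average of $f(x)$ over a finite set $E\subset Y$ tends to $\pi f$ as $|E|\to\infty$. Moreover, $\langle f(x),g(y)\rangle=\langle\pi f,\pi g\rangle$ for $x\neq y$.
\end{lemma}
\begin{proof}
Call the average $f_E$. By $2$-transitivity, $\langle f(x),f(y)\rangle$ is a constant $\kappa$ for $x\neq y$. Thus $\langle f_E,f_{E'}\rangle\to\kappa$ as $|E|,|E'|\to\infty$, so $f_E$ converges. The limit is fixed by $L$, and hence is $\pi f$. Finally, $2$-transitivity gives $\langle f(x),g(y)\rangle=\langle f_E,g(y)\rangle$ whenever $y\notin E$.
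\end{proof}

\subsection{Foldings}\label{sec:foldings}
Let $s_1\cdots s_m$ be a reduced word, where $s_j$ is the reflection in $\alpha_j\in\Delta$. Put $w_j=s_1\cdots s_j$ and $\beta_j=w_{j-1}\alpha_j$. Then $\beta_1,\ldots,\beta_j$ are the positive roots made negative by $w_j^{-1}$. The set $\{-\beta_{j+1},\ldots,-\beta_m\}$ is closed; let $N_j$ be the product of its root groups.

Choose a cocharacter $\mu$ that vanishes on $\alpha_j$ and is positive on the other simple roots, and let $\lambda=-w_{j-1}\mu$. For $i>j$, the root $w_{j-1}^{-1}\beta_i$ is positive and different from $\alpha_j$. Hence $\langle\beta_j,\lambda\rangle=0$ and $N_j=N_{j-1}\cap V_\lambda$. So Proposition~\ref{prop:wall} applies to the decomposition $N_{j-1}=N_jU_{-\beta_j}$.

For $\beta\in\Phi^+$, the \emph{folding} $\phi_\beta\colon W\to W$ fixes $w$ if $w^{-1}\beta>0$, and takes $w$ to $s_\beta w$ otherwise. The following is a version of the percolation argument of Conlon--Lee \cite{CL}.

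\begin{lemma}\label{lem:fold}
Suppose that $w_m=w_J$. Define $X_0=\{1\}$ and $X_j=\phi_{\beta_j}^{-1}(X_{j-1})$. Then $X_m=W_J$.
\end{lemma}
\begin{proof}
Put $X_j'=w_j^{-1}X_j$. We have $w_j^{-1}=s_jw_{j-1}^{-1}=w_{j-1}^{-1}s_{\beta_j}$. Also, for $u=w_{j-1}^{-1}w$ the condition $w^{-1}\beta_j>0$ says that $s_ju>u$. Thus $X_j'$ consists of the elements $u$ and $s_ju$ with $u\in X_{j-1}'$ and $s_ju>u$. By induction and the subword property, $X_j'$ is the Bruhat interval $[1,w_j^{-1}]$. For $j=m$, this is $W_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
For a $c_0$-function $f$, put $\Apt_J(f)=\int\prod_{w\in W_J}f^{[w]}$. Theorem~\ref{thm:A} is the case $J=\Delta$ of the following.

\begin{theorem}\label{thm:faces}
Let $J\subset\Delta$ be nonempty, let $I=\Delta\setminus J$, and let $\sigma$ be the face of $c_0$ with stabilizer $P_I$. Let $c_1,\ldots,c_n$ be chambers not containing $\sigma$, and let $f_i$ be a $c_i$-function for $0\le i\le n$. If $\int f_0\cdots f_n\neq0$, then $\Apt_J(f_0)\neq0$.
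\end{theorem}
\begin{proof}
Make the reductions of \S\ref{sec:outline}, and write $f=f_0$. The sets of positive roots $\Phi_I^+\subset\Phi^+\setminus\Phi_J^+$ are the inversion sets of $w_I$ and $w_Jw_\Delta$. We can therefore choose a reduced word for $w_\Delta$ and indices $a\le b$ with
\[\{\beta_1,\ldots,\beta_a\}=\Phi_I^+\quad\text{and}\quad\{\beta_{b+1},\ldots,\beta_m\}=\Phi_J^+.\]

\emph{Step 1: $f$ is $N_a$-dependent.} We have $N_a=V_\lambda$, where $\lambda$ vanishes on $I$ and is negative on $J$. Since $k$ is infinite, after translating by a generic element of $B$ we can assume that each $c_i$ lies in the big cell $N_0c_0$. Write $c_i=v_il_ic_0$, where $v_i\in V_\lambda$ and $l_i$ centralizes $\lambda$. For $i\geq1$ we have $v_i\neq1$, since $c_i$ does not contain $\sigma$. The function $v_i^{-1}f_i$ is an $l_ic_0$-function, so it is fixed by $\lambda(k^\times)$. Now apply Proposition~\ref{prop:start}.

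\emph{Step 2: $f$ is $N_b$-dependent.} Let $a<j\le b$ and assume that $f$ is $N_{j-1}$-dependent. Put $\beta=\beta_j$. By Proposition~\ref{prop:wall}, the function $f\cdot\ov{s_\beta f}$ is $N_j$-dependent. Choose a simple root $\alpha$ with $\langle\alpha,\beta^\vee\rangle>0$. As $\beta$ is not simple, the root $\alpha'=-s_\beta\alpha$ is positive, and neither $\alpha$ nor $\alpha'$ equals $\beta$. Their sum is a positive multiple of $\beta$, so $w_{j-1}^{-1}$ cannot make both negative. One of them is thus $\beta_i$ for some $i>j$. Since $s_\beta\beta_i<0$, the subgroup $U_{-\beta_i}$ of $N_j$ fixes $s_\beta f$. By \eqref{eq:drop}, the function $f$ is $N_j$-dependent.

\emph{Step 3: folding.} Now switch to a reduced word for $w_J$, so that the old $N_b$ is the new $N_0$. Let $X_j$ be as in Lemma~\ref{lem:fold}, and let $\Theta_j=\prod_{w\in X_j}f^{[w]}$. We claim that $\Theta_j$ is $N_j$-dependent. For $j=0$ this is Step~2. For $j\geq1$, write $\Theta_{j-1}=\Theta'\Theta''$, where $\Theta'$ collects the terms with $w^{-1}\beta_j>0$. Then $\Theta'$ is fixed by $TU_{\beta_j}$ and $\Theta''$ is fixed by $U_{-\beta_j}$. By induction and \eqref{eq:drop}, the function $\Theta'$ is $N_{j-1}$-dependent. Proposition~\ref{prop:wall} shows that $\Theta'\cdot\ov{s_{\beta_j}\Theta'}=\Theta_j$ is $N_j$-dependent. At the end of the word we have $N_j=1$ and $X_j=W_J$, so $\Apt_J(f)\neq0$.
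\end{proof}

\section{The apartment norm and its applications}\label{sec:applications}

\subsection{The norm}
For a $c_0$-function $f$, put $\|f\|=\Apt(f)^{1/|W|}$. The next proof follows the method that Conlon--Lee \cite{CL} use for reflection hypergraphs.

\begin{lemma}\label{lem:norm}
We have $\Apt(f)\geq0$. For $c_0$-functions $(f_w)_{w\in W}$, we have
\[\Big|\int\prod_w f_w^{[w]}\Big|\le\prod_w\|f_w\|.\]
Consequently, $\|\cdot\|$ is a seminorm.
\end{lemma}
\begin{proof}
Fix a finite set of $c_0$-functions. For a map $\chi$ from $W$ to this set, put $A(\chi)=\int\prod_w\chi(w)^{[w]}$. Given $\beta\in\Phi^+$, let $g$ and $g'$ be the products of $\chi(w)^{[w]}$ and of $\chi(s_\beta w)^{[w]}$ over the $w$ with $w^{-1}\beta>0$. Lemma~\ref{lem:pair} gives
\[A(\chi)=\langle g,s_\beta g'\rangle=\langle\pi g,\pi g'\rangle.\]
For constant $\chi$ this is nonnegative. The same formula shows that $\|\pi g\|_2^2=A(\chi\circ\phi_\beta)$ and that $\|\pi g'\|_2^2$ is also a value of $A$. So if $\chi$ maximizes $|A|$, then so does $\chi\circ\phi_\beta$. By Lemma~\ref{lem:fold}, some composition of foldings is constant, and so a constant map maximizes $|A|$. Apply this to the functions $f_w/(\|f_w\|+\epsilon)$ and let $\epsilon\to0$ to get the inequality. The triangle inequality follows by expanding $\Apt(f+f')$.
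\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f$ be the indicator of the event $c_0\in S$, and let $g=f-\rho$. Taking all but one of the functions in Lemma~\ref{lem:norm} to be $1$, we get $\|\rho+tg\|\geq\rho$ for all real $t$. The case $t=1$ is the desired inequality. If equality holds, then by convexity $\|\rho+tg\|=\rho$ for $0\le t\le1$. The polynomial $\Apt(\rho+tg)$ is thus constant, so its top coefficient $\Apt(g)$ vanishes. By Theorem~\ref{thm:A}, every nonempty product of translates of $g$ at distinct chambers has integral zero. This is independence. The converse is clear.
\end{proof}

\subsection{Vertices}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\pi_B$ be the projection onto the space of $B$-fixed vectors in $L^2(\Omega)$. On that space, define $e_w=\pi_B\circ w$. For $\alpha\in\Delta$, Lemma~\ref{lem:pair} shows that $e_\alpha=e_{s_\alpha}$ is the projection onto the $P_\alpha$-fixed vectors. If $\ell(s_\alpha w)>\ell(w)$, then $s_\alpha Bw\subset Bs_\alpha wB$. Since $\pi_Bf$ lies in the closed convex hull of $Bf$, this gives $e_\alpha e_w=e_{s_\alpha w}$. So the projections $e_\alpha$ satisfy the braid relations. The powers of the positive operator $e_\alpha e_{\alpha'}e_\alpha$ are therefore eventually constant. It is thus a projection, which forces $e_\alpha$ and $e_{\alpha'}$ to commute.

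Let $v_0,\ldots,v_n$ be distinct vertices and let $f_i$ be a $v_i$-function. It is enough to prove that $\int f_0\cdots f_n=0$ when $f_0$ is orthogonal to the $G$-invariant functions, since a bounded invariant function can be absorbed into $f_0$. We can assume that $v_0$ has stabilizer $P_{\Delta\setminus\{\alpha\}}$. By the previous paragraph, $e_\alpha f_0$ is fixed by every $P_{\alpha'}$, and hence by $G$. Thus $e_\alpha f_0=0$, and $\Apt_{\{\alpha\}}(f_0)=\|e_\alpha f_0\|_2^2=0$. Each $v_i$ with $i\geq1$ lies in a chamber not containing $v_0$, so Theorem~\ref{thm:faces} applies.
\end{proof}

\subsection{Finite buildings}
Let $S_q\subset\Ch_q$, and fix a nonprincipal ultrafilter on our sequence of prime powers. Let $k$ be the ultraproduct of the $\F_q$, so that $G$ is the ultraproduct of the $G_q$. Let $\Omega$ be $G$ with its Loeb measure, on which $G$ acts by right translation. The indicators of the sets $\{g \mid gc_0\in S_q\}$ define a $c_0$-function $f$ on $\Omega$. Integrals of products of its translates are the ultralimits of the corresponding frequencies.

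\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\varphi_q=1_{S_q}-\rho$, and let (d) be the condition that $\Apt(f-\rho)=0$ for every ultrafilter. The proof of Theorem~\ref{thm:B} gives (a)$\Rightarrow$(d)$\Rightarrow$(b); the uniformity in (b) holds because every sequence of configurations defines a configuration over $k$. Clearly (b)$\Rightarrow$(a).

A sequence of sets $K(\Sigma)$ defines a function $\prod_{\alpha\in\Delta}F_\alpha$ on $\Omega$, where $F_\alpha$ is an indicator function fixed by $P_\alpha$. As $F_\alpha=F_\alpha^{[s_\alpha]}$, Lemma~\ref{lem:norm} gives $|\int(f-\rho)\prod F_\alpha|\le\|f-\rho\|$. Thus (d)$\Rightarrow$(c).

Finally, suppose that the average of $\prod_w\varphi_q(gwc_0)$ over $G_q$ is at least $\delta>0$. Then the same is true over some coset $gU^-$, where $U^-$ is generated by the negative root groups. For each $w\neq1$, choose $\alpha\in\Delta$ with $w^{-1}\alpha<0$. Then $U_{-\alpha}=U^-\cap P_\alpha$ fixes $wc_0$. So for $u\in U^-$, the chamber $guwc_0$ depends only on the panel $guP_\alpha$. The set $gU^-c_0$ contains all but $o(|\Ch_q|)$ chambers. Hence $\varphi_q$ has correlation at least $\delta-o(1)$ with a product $\prod_\alpha F_\alpha$, where $F_\alpha$ is a $[-1,1]$-valued function on $G_q/P_\alpha$. Each $F_\alpha$ is a difference of two convex combinations of indicator functions. This proves (c)$\Rightarrow$(d).
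\end{proof}

\begin{corollary}\label{cor:ranktwo}
Assume that the root system has rank two, and fix $n$. Let $S_q\subset\Ch_q$ be arbitrary. Let $C$ and $C'$ be sets of $n$ chambers that span isomorphic subgraphs of the building, by an isomorphism preserving vertex types. Then the proportions of $g\in G_q$ with $gC\subset S_q$ and with $gC'\subset S_q$ differ by $o(1)$, uniformly in $S_q$, $C$, and $C'$.
\end{corollary}
\begin{proof}
Pass to an ultraproduct. Let $f'$ be the conditional expectation of $f$ on the $\sigma$-algebra generated by the Loeb algebras of the two quotients $G/P_\alpha$. Then $f-f'$ is represented by a sequence of $[-1,1]$-valued functions on $\Ch_q$, and it is orthogonal to all products $\prod_\alpha F_\alpha$. The last paragraph of the previous proof shows that $\Apt(f-f')=0$. By Theorem~\ref{thm:A}, we can replace $f$ by $f'$ in both frequencies. Now $f'$ is a function of the two vertices of $c_0$. By Theorem~\ref{thm:C}, the joint law of the translates of vertex functions depends only on the types of the vertices and on which of them coincide.
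\end{proof}

\section{Compactness, mixing, and entropy}\label{sec:ergodic}

This section collects the standard ergodic theory that we need. A \emph{factor} is a sub-$\sigma$-algebra modulo null sets, and we use $\Omega$ also for the full $\sigma$-algebra. Actions are not assumed to be ergodic.

\subsection{Compact and weakly mixing extensions}
Let a countable group $H$ act on $\Omega$, and let $\cY\subset\cX$ be invariant factors. A function $f\in L^2(\cX)$ is \emph{$H$-compact over $\cY$} if for each $\epsilon>0$ there are $f_1,\ldots,f_m\in L^2(\cX)$ with the following property: every $hf$ is within $\epsilon$ in $L^2$ of a sum $\sum a_if_i$ with $a_i\in L^\infty(\cY)$ and $|a_i|\le1$. A bounded $f$ is \emph{$H$-mixing over $\cY$} if $f\otimes\ov f$ is orthogonal to the $H$-invariant functions on the relative product $\Omega\times_\cY\Omega$. For amenable $H$, this holds if and only if $\|\E(hf\cdot\ov f|\cY)\|_2$ has mean zero along every F\o lner sequence.

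\begin{theorem}[Furstenberg--Zimmer; see {\cite[Chapter 3]{KL} and \cite{Jam}}]\label{thm:FZ}
There is a factor $\cK=\cK_H(\cX|\cY)$ between $\cY$ and $\cX$ such that $L^2(\cK)$ is the space of $H$-compact functions in $L^2(\cX)$. A function $f\in L^\infty(\cX)$ is $H$-mixing over $\cY$ if and only if $\E(f|\cK)=0$.
\end{theorem}

We say that $H$ is \emph{weakly mixing on $\cX$ over $\cY$} if $\cK_H(\cX|\cY)=\cY$. We will use three standard consequences of the definitions and the theorem.
\begin{enumerate}[(W1)]
\item If $H$ is weakly mixing on $\cX$ over $\cY$, then $\cX$ and $\cK_H(\Omega|\cY)$ are independent over $\cY$.
\item Suppose that $H$ is weakly mixing on $\cX$ over $\cY$, and that $\cY'\supset\cY$ is an invariant factor independent of $\cX$ over $\cY$. Then $H$ is weakly mixing on $\cX\vee\cY'$ over $\cY'$. It is also weakly mixing on $\cX\times_\cY\cX$ over $\cY$.
\item Suppose that $H$ normalizes $K$, and that both preserve $\cX$ and $\cY$. Then $\cK_H(\cK_K(\cX|\cY)|\cY)\subset\cK_{KH}(\cX|\cY)$. Indeed, first approximate the $H$-orbit using finitely many $K$-compact functions, and then approximate their $K$-orbits.
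\end{enumerate}

Let a countable group $\Gamma$ act on $\Omega$ preserving $\cY$, and let $\fH$ be a conjugation-invariant set of subgroups of $\Gamma$. Replace $\cY$ by $\cY\vee\bigvee_{H\in\fH}\cK_H(\Omega|\cY)$, and iterate transfinitely. The result is denoted $\cZ(\fH|\cY)$. It is the smallest $\Gamma$-invariant factor containing $\cY$ over which every $H\in\fH$ is weakly mixing on $\Omega$. It is monotone in $\fH$ and $\cY$. When $\cY$ is trivial, we write $\cZ(\fH)$.

\subsection{Entropy}\label{sec:entropy}
For a finite partition $\xi$, let $\HH(\xi|\cY)$ be its conditional Shannon entropy, and put $\II(\xi;\cA|\cY)=\HH(\xi|\cY)-\HH(\xi|\cA\vee\cY)$. If $\cA$ and $\cB$ are independent over $\cY$, then the chain rule gives
\begin{equation}\label{eq:super}
\II(\xi;\cA|\cY)+\II(\xi;\cB|\cY)\le\II(\xi;\cA\vee\cB|\cY).
\end{equation}

Let $N$ be a countable amenable group preserving $\cY$. For $F\subset N$, put $\xi^F=\bigvee_{g\in F}g\xi$. We use the following facts; see \cite{Dan,DFR}. The relative entropy is
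\begin{equation}\label{eq:inf}
\hh_N(\xi|\cY)=\inf_F\frac{\HH(\xi^F|\cY)}{|F|},
\end{equation}
where $F$ runs over all nonempty finite subsets, and it is also the limit of this ratio along a F\o lner sequence. The partitions with $\hh_N(\xi|\cY)=0$ are exactly those measurable for an invariant factor $\Pi_N(\cY)$, the relative Pinsker factor. For every invariant factor $\cY'$ between $\cY$ and $\Pi_N(\cY)$, we have
\begin{equation}\label{eq:pinsker}
\hh_N(\xi|\cY')=\hh_N(\xi|\cY).
\end{equation}
When $\cY$ is trivial, we write $\Pi_N$. We record three consequences.
\begin{enumerate}[(E1)]
\item The quantity $\hh_N(\xi|\cY)$ is continuous along increasing unions of factors $\cY$. This follows from \eqref{eq:inf} and martingale convergence.
\item If $H\subset N$ is infinite, then $\cK_H(\Omega|\cY)\subset\Pi_N(\cY)$. Indeed, for $\xi$ in the former and $\epsilon>0$, compactness gives a finite partition $\zeta$ with $\HH(h\xi|\zeta\vee\cY)\le\epsilon$ for all $h\in H$. Then $\HH(\xi^F|\cY)\le\HH(\zeta)+\epsilon|F|$ for finite $F\subset H$.
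\item If $\hh_N(\xi|\cY)=0$, then $\xi$ is measurable for $\cY\vee\xi^{N\setminus\{1\}}$. Indeed, the chain rule gives $\HH(\xi^F|\cY)\geq|F|\,\HH(\xi|\cY\vee\xi^{N\setminus\{1\}})$.
\end{enumerate}

\section{Unipotent groups and curves}\label{sec:curves}

Fix a cocharacter $\lambda$, and let $\bV=\bV_\lambda$. We need a class of subgroups of $V$ that is closed under joins, satisfies the chain conditions, and contains the one-parameter subgroups that arise in \S\ref{sec:pet}. In characteristic $p$ the last of these need not be Zariski closed in $V$, so we work with curves.

\subsection{Curves}
Embed $\bG$ in a general linear group, and decompose the matrix algebra into weight spaces $\Mat_d$ for conjugation by $\lambda$. Then $\bV\subset1+\bigoplus_{d>0}\Mat_d$, and we order the basis so that these matrices are upper triangular. Let $\bP$ be the unipotent algebraic group of matrix polynomials $g(s)=1+\sum_{d>0}g_d(s)$, where $g_d$ has coefficients in $\Mat_d$, degree at most $d$, and no constant term. A \emph{curve} is an element of $\bP(k)$ with values in $\bV$.

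The curves form a group. It is preserved by conjugation by $V$ and by the centralizer of $\lambda$, and by the operations
\[(a\cdot g)(s)=g(as)\quad\text{and}\quad g^h(s)=g(s+h)g(h)^{-1}\qquad(a,h\in k).\]
For $v\in V$, the map $s\mapsto\lambda(s)v\lambda(s)^{-1}$ extends to a curve. Call a group of curves \emph{stable} if it is preserved by $g\mapsto a\cdot g$ for all $a\in k$.

\begin{lemma}\label{lem:closed}
If $Q$ is a stable group of curves, then its Zariski closure $\bQ\subset\bP$ is connected and $\bQ(k)=Q$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic exponent of $k$. Let $j\geq1$, and write $j=p^ej'$ with $j'$ invertible in $k$. The additive group $k_1$ generated by the $j'$th powers is an infinite subring of $k$. It is a field, since $x^{-1}=x^{j'-1}(x^{-1})^{j'}$. Choosing distinct $b_0,\ldots,b_{j'}\in k_1$ and inverting a Vandermonde matrix, we get a polynomial identity $t=\sum a_i(t+b_i)^{j'}$ with $a_i\in k_1$. Expanding the $a_i$ and raising to the power $p^e$ gives
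\[t^{p^e}=\sum_i\pm r_i(t)^j\qquad\text{with }r_i\in k[t].\]

Let $\bP_j$ be the subgroup of elements congruent to $1$ modulo $s^j$. Taking the coefficient of $s^j$ is a homomorphism on $\bP_j$ with kernel $\bP_{j+1}$. Let $Q_j$ be the image of $Q\cap\bP_j$. If $g\in Q\cap\bP_j$ has image $x$, then
\[\theta_x(t)=\prod_i(r_i(t)\cdot g)^{\pm1}\]
is a morphism $\mathbb{A}^1\to\bP_j$ that takes $k$ into $Q$, and its coefficient of $s^j$ is $t^{p^e}x$. As $k$ is perfect, $Q_j$ is a vector space over $k$.

Choose a basis of each $Q_j$, and multiply the corresponding $\theta_x$ in order of increasing $j$. This gives a morphism $\theta\colon\mathbb{A}^m\to\bP$, where $m=\sum_j\dim Q_j$. Working down the filtration, we see that $\theta$ is injective on $\ok$-points and that $\theta(k^m)=Q$. Hence $\bQ$ is connected of dimension $\sum_j\dim Q_j$. The same reasoning applies to the stable group $\bQ(k)\supset Q$, which has the same closure. The two groups thus have the same graded pieces, and are equal.
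\end{proof}

\subsection{Ruled subgroups}
A subgroup $H\subset V$ is \emph{ruled} if it is generated by the images $g(k)$ of some set of curves. In that case the stable group $Q(H)$ of all curves with $g(k)\subset H$ maps onto $H$ by evaluation at $1$. Joins of ruled subgroups are ruled, as are their conjugates by $V$ and by the centralizer of $\lambda$. Let $\ov H$ be the Zariski closure of $H$.

\begin{lemma}\label{lem:ruled}
Let $H$ and $K$ be ruled subgroups.
\begin{enumerate}
\item Chains of ruled subgroups have bounded length.
\item The group $\ov H$ is connected, and $\ov H(\ok)=g_1(\ok)\cdots g_m(\ok)$ for some curves $g_i$, with $m=2\dim\bV$.
\item If $K$ has finitely many $H$-conjugates, then $H$ normalizes $K$.
\item If $\bN\subset\bV$ is a closed subgroup with $\dim(\ov H\cap\bN)>0$, then $H\cap N$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bQ$ be the closure of $Q(H)$. By Lemma~\ref{lem:closed}, its dimension strictly increases with $H$, which gives (a). Part (b) is the usual description of the group generated by irreducible subsets through the identity \cite[Proposition 2.2]{Borel}: a product of at most $\dim\bV$ curves is dense in $\ov H$, and the square of that product is $\ov H$.

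For (c), Lemma~\ref{lem:closed} shows that the set of $v\in V$ with $vQ(K)v^{-1}\subset Q(K)$ is Zariski closed. It contains a subgroup of finite index in $H$, which is dense in $H$ by (b).

For (d), evaluation at $1$ maps $\bQ$ onto $\ov H$. Let $\bQ'$ be the reduced identity component of the preimage of $\bN$. Since $k$ is perfect and infinite, $\bQ'$ is a smooth connected $k$-group with dense $k$-points. Its image has positive dimension, so the image of $\bQ'(k)\subset Q(H)$ is an infinite subgroup of $H\cap N$.
\end{proof}

\section{Unipotent groups and independence}\label{sec:systems}

We keep the notation of \S\ref{sec:curves}, and let $\lambda(k^\times)V$ act on $\Omega$. After three subsections of preliminaries, we prove Proposition~\ref{prop:start} in \S\ref{sec:zero}.

\subsection{Primitive extensions}
The next two lemmas adapt to our setting the primitive extensions of Furstenberg--Katznelson \cite{FK} and Leibman \cite{Leibman}.

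\begin{lemma}\label{lem:disjoint}
Let $\Gamma$ be a countable nilpotent group preserving $\cY\subset\cX$. Let $\fH$ be a conjugation-invariant set of subgroups, each weakly mixing on $\cX$ over $\cY$. Then $\cX$ and $\cZ(\fH|\cY)$ are independent over $\cY$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is nilpotent, there is a $d$ such that each $H\in\fH$ lies in a chain $H=H_d\lhd\cdots\lhd H_0=\Gamma$. We use induction on $d$. By martingale convergence and Zorn's lemma, there is a maximal $\Gamma$-invariant factor $\cY'\supset\cY$ that is independent of $\cX$ over $\cY$. By (W2), each $H\in\fH$ is weakly mixing on $\cX\vee\cY'$ over $\cY'$.

Fix $H\in\fH$, and let $\cY''$ be the join of the $\cK_{H'}(\Omega|\cY')$ over all conjugates $H'$ of $H$. This is $\Gamma$-invariant, and we claim that it is independent of $\cX\vee\cY'$ over $\cY'$. If $d=0$, this is (W1). If $d>0$, apply the inductive hypothesis to the group $H_1$ and the set of $\Gamma$-conjugates of $H$. So $\cY''$ is independent of $\cX$ over $\cY$, and maximality gives $\cY''=\cY'$. Every $H\in\fH$ is thus weakly mixing on $\Omega$ over $\cY'$, so $\cY'\supset\cZ(\fH|\cY)$.
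\end{proof}

Let $\cY\subsetneq\cX$ be $V$-invariant factors. Let $\fM(\cX|\cY)$ be the set of maximal elements among the ruled subgroups $K$ with $\cK_K(\cX|\cY)\neq\cY$. By Lemma~\ref{lem:ruled}(a), every such subgroup lies in a maximal one.

\begin{lemma}\label{lem:primitive}
Put $\fM=\fM(\cX|\cY)$ and $\cK_K=\cK_K(\cX|\cY)$.
\begin{enumerate}
\item The factors $\cK_K$ with $K\in\fM$ are mutually independent over $\cY$.
\item Let $H$ be a ruled subgroup, and let $\fM'\subset\fM$ be a nonempty $H$-invariant subset. If no member of $\fM'$ contains $H$, then $H$ is weakly mixing on $\bigvee_{K\in\fM'}\cK_K$ over $\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (b) under the assumption that the $\cK_K$ with $K\in\fM'$ are independent over $\cY$. The orthogonal complement of $L^2(\cY)$ in their join is then spanned by products $f=\prod_{K\in S}f_K$, where $S\subset\fM'$ is finite and nonempty, $f_K\in L^\infty(\cK_K)$, and $\E(f_K|\cY)=0$. We must show that $f$ is $H$-mixing. By independence, $\E(hf\cdot\ov f|\cY)=0$ unless $h$ stabilizes $S$. This suffices if the stabilizer has infinite index in $H$. Otherwise, $H$ normalizes each $K\in S$ by Lemma~\ref{lem:ruled}(c). The ruled group $KH$ is strictly larger than $K$, so by (W3) and maximality, $H$ is weakly mixing on $\cK_K$ over $\cY$. We conclude from the identity
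\[\E(hf\cdot\ov f|\cY)=\prod_{K\in S}\E(hf_K\cdot\ov{f_K}|\cY).\]

It remains to prove (a). We show by induction on a ruled subgroup $\Gamma$ that the $\cK_K$ with $K\in\fM$ and $K\subset\Gamma$ are independent over $\cY$. If $\Gamma\in\fM$, there is only one of them. Otherwise, consider a $\Gamma$-conjugacy class $\fM'$ of such subgroups. Since $\Gamma$ is nilpotent, $\fM'$ generates a proper ruled subgroup of $\Gamma$. So its factors are independent by induction. Let $\cB$ be their join. By the previous paragraph, every member of any other class is weakly mixing on $\cB$ over $\cY$. Lemma~\ref{lem:disjoint} shows that $\cB$ is independent over $\cY$ of the join of all factors from the other classes. This holds for every class, which completes the induction. Now take $\Gamma$ to be the join of $\fM$.
\end{proof}

\subsection{Families}
A \emph{family} is a set $\fH$ of ruled subgroups that is closed under $V$-conjugation and under passing to larger ruled subgroups. The following is a nilpotent analogue of the concatenation theorems of Tao--Ziegler \cite{TZ}.

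\begin{proposition}\label{prop:concat}
For families $\fH$ and $\fH'$, the factors $\cZ(\fH)$ and $\cZ(\fH')$ are independent over $\cZ(\fH\cap\fH')$.
\end{proposition}
\begin{proof}
Put $\cX=\cZ(\fH)$ and $\cY=\cZ(\fH\cap\fH')$. By Lemma~\ref{lem:disjoint}, it is enough to show that every member of $\fH'$ is weakly mixing on $\cX$ over $\cY$. If not, then some $K\in\fM(\cX|\cY)$ lies in $\fH'$. By the definition of $\cY$, we have $K\notin\fH$. So no member of $\fH$ lies in a conjugate of $K$. Let $\cB\neq\cY$ be the join of the $\cK_{K'}(\cX|\cY)$ over the conjugates $K'$ of $K$. By Lemma~\ref{lem:primitive}(b), every member of $\fH$ is weakly mixing on $\cB$ over $\cY$. By Lemma~\ref{lem:disjoint}, the factor $\cB$ is independent of $\cX$ over $\cY$. This contradicts $\cB\subset\cX$.
\end{proof}

\subsection{Translates of fixed functions}\label{sec:pet}
Let $\cI$ be the factor of $\lambda(k^\times)$-invariant sets. The next proof uses Bergelson's PET induction \cite{Bergelson}, in the nilpotent form due to Leibman \cite{Leibman}.

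\begin{proposition}\label{prop:pet}
Let $\bN\subset\bV$ be a smooth connected subgroup normalized by $\lambda$, and let $\cY$ be a $\lambda(k^\times)N$-invariant factor. Assume that every nontrivial ruled subgroup of $N$ is weakly mixing on $\Omega$ over $\cY$. Then the factors $v\cI$ with $v\in N$ are mutually independent over $\cY$.
\end{proposition}
\begin{proof}
We can assume that $N\neq1$. We first claim that for distinct nontrivial curves $g_1,\ldots,g_n$ in $\bN$ and arbitrary bounded functions $f_i$,
\begin{equation}\label{eq:pet}
\avg_s\Big(\prod_ig_i(s)f_i-\prod_ig_i(s)\E(f_i|\cY)\Big)\longrightarrow0\quad\text{in }L^2.
\end{equation}

Order the matrix positions above the diagonal by increasing distance from it, breaking ties arbitrarily. Each entry is a homomorphism on the group where the earlier entries vanish. The \emph{type} of a nontrivial curve is the position of its first nonzero entry together with the degree of that entry. A type is lighter than another if its position is later, or if it has the same position and smaller degree. Two curves are equivalent if they have the same type and these entries have the same leading coefficient. The \emph{weight} of a finite set of curves lists the number of equivalence classes of each type. There are finitely many types, so weights are well-ordered lexicographically, starting from the heaviest type.

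Take $g_1$ to have the lightest type among the $g_i$. For $h\in k$, put $A_h=\{g_i,g_i^h \mid 1\le i\le n\}$. As $g_i^h$ is equivalent to $g_i$, this set has the same weight as $\{g_i\}$. Multiplying by $g_1^{-1}$ leaves the classes of heavier types unchanged, and removes one class of the type of $g_1$. So $g_1^{-1}A_h\setminus\{1\}$ has smaller weight.

We prove \eqref{eq:pet} by induction on the weight, the empty set being trivial. By multilinearity, it is enough to show that $x_s=\prod g_i(s)f_i$ has averages tending to $0$ when $\E(f_j|\cY)=0$ for some $j$. Since $g_i(s+h)f_i=g_i^h(s)g_i(h)f_i$, collecting terms gives
\[\langle x_{s+h},x_s\rangle=\int\prod_{g\in A_h}g(s)F_g\]
for uniformly bounded functions $F_g$ depending on $h$. Apply $g_1(s)^{-1}$ inside the integral. The inductive hypothesis lets us replace each $F_g$ with $g\neq g_1$ by $\E(F_g|\cY)$, after which the same can be done for $g=g_1$. Thus
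\[\limsup\big|\avg_s\langle x_{s+h},x_s\rangle\big|\le C\,\|\E(F_{g_j}|\cY)\|_2.\]
Each equation $g_i^h=g_j$ holds either for all $h$ or for finitely many, and for $i\neq j$ it fails at $h=0$. So for all but finitely many $h$, we have $F_{g_j}=\ov{f_j}$, unless $g_j^h=g_j$ for all $h$. In the latter case $g_j$ is a homomorphism onto a nontrivial ruled subgroup, and $F_{g_j}=\ov{f_j}\cdot g_j(h)f_j$. In both cases the right side has mean zero in $h$ along every F\o lner sequence. The van der Corput lemma now gives \eqref{eq:pet}.

Next let $f_1,\ldots,f_n\in L^\infty(\cI)$, with $\E(f_j|\cY)=0$ for some $j$, and let $v_1,\ldots,v_n\in N$ be distinct. Since $\E(\cdot|\cY)$ preserves $L^\infty(\cI)$, it is enough to prove that $\E(\prod v_if_i|\cY)=0$. After a translation, we can assume that no $v_i$ is $1$. Put $g_i(s)=\lambda(s)v_i\lambda(s)^{-1}$. For all $s\neq0$,
\[\Big\|\E\Big(\prod_iv_if_i\Big|\cY\Big)\Big\|_2^2=\int_{\Omega\times_\cY\Omega}\prod_ig_i(s)(f_i\otimes\ov{f_i}).\]
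By (W2), we can apply \eqref{eq:pet} to $\Omega\times_\cY\Omega$. The averages of the right side therefore tend to $0$.
\end{proof}

\subsection{Zero entropy}\label{sec:zero}

\begin{proposition}\label{prop:zero}
Let $\bN\subset\bV$ be a smooth connected subgroup normalized by $\lambda$. Let $\fH$ be a $\lambda(k^\times)$-invariant family with the following property:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if $H\in\fH$ and some $\bN(\ok)$-conjugate of $\ov H$ is normalized by $\lambda$, then $\dim(\ov H\cap\bN)>0$.}
\end{equation}
Then $\cI\cap\cZ(\fH)\subset\Pi_N$. In particular, if $f\in L^\infty(\cI)$ and $\E(f|\cZ(\fH))\neq0$, then $f$ is $N$-dependent.
\end{proposition}
\begin{proof}
The last sentence follows from the inclusion, since $\E(f|\cZ(\fH))$ is $\cI$-measurable and is not orthogonal to $f$.

Put $\cX=\cZ(\fH)$, and let $\xi$ be a finite partition in $\cI\cap\cX$. Let $\cY\subsetneq\cX$ be a $\lambda(k^\times)V$-invariant factor. By Lemma~\ref{lem:disjoint}, some member of $\fH$ is not weakly mixing on $\cX$ over $\cY$. So $\fM=\fH\cap\fM(\cX|\cY)$ is nonempty, and
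\[\cY^+=\bigvee_{K\in\fM}\cK_K(\cX|\cY)\]
is a strictly larger $\lambda(k^\times)V$-invariant factor. We will show that $\hh_N(\xi|\cY^+)=\hh_N(\xi|\cY)$. Starting with the trivial factor and iterating transfinitely, we then get $\hh_N(\xi)=\hh_N(\xi|\cX)=0$ by (E1).

For an $N$-orbit $O\subset\fM$, let $\cB_O$ be the join of the $\cK_K(\cX|\cY)$ with $K\in O$. These factors are $N$-invariant, and are independent over $\cY$ by Lemma~\ref{lem:primitive}. The group $\lambda(k^\times)$ permutes the orbits. Call $O$ \emph{periodic} if it has only finitely many images.

Let $K$ lie in a periodic orbit. The normalizer of $\ov K$ in $(\bN\rtimes\mathbb{G}_m)(\ok)$ has infinite image in $\mathbb{G}_m$, so it contains a maximal torus. All maximal tori are conjugate under $\bN(\ok)$. Thus \eqref{eq:star} and Lemma~\ref{lem:ruled}(d) show that $K\cap N$ is infinite, and (E2) gives $\cK_K(\cX|\cY)\subset\Pi_N(\cY)$. Let $\cY'$ be the join of $\cY$ and the $\cB_O$ with $O$ periodic. By \eqref{eq:pinsker}, we have $\hh_N(\xi|\cY')=\hh_N(\xi|\cY)$.

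Now take finitely many nonperiodic orbits, and let $\cB$ be the join of their factors. Put $\delta=\hh_N(\xi|\cY')-\hh_N(\xi|\cY'\vee\cB)$. By Neumann's separation lemma, our finite set of orbits has infinitely many pairwise disjoint images under $\lambda(k^\times)$. The corresponding images $\cB_1,\cB_2,\ldots$ of $\cB$ are independent over $\cY'$. By \eqref{eq:super}, for finite $F\subset N$ and every $M$ we have
\[\sum_{i=1}^M\II(\xi^F;\cB_i|\cY')\le|F|\,\HH(\xi).\]
The group $\lambda(k^\times)$ fixes $\xi$, preserves $\cY'$, and normalizes $N$. So each $\cB_i$ lowers the entropy of $\xi$ by the same amount $\delta$. Dividing by $|F|$ and following a F\o lner sequence, we get $M\delta\le\HH(\xi)$. Hence $\delta=0$. By (E1), we conclude that $\hh_N(\xi|\cY^+)=\hh_N(\xi|\cY')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Let $\fH$ be the family of all nontrivial ruled subgroups. By Proposition~\ref{prop:pet} with $\bN=\bV$, the function $f_0$ is independent of $\prod_{i\geq1}v_if_i$ over $\cZ(\fH)$. Hence $\E(f_0|\cZ(\fH))\neq0$. Condition \eqref{eq:star} holds for $\bN=\bV$, so $f_0$ is $V$-dependent by Proposition~\ref{prop:zero}.
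\end{proof}

\section{Crossing a wall I: the projective line}\label{sec:rankone}

In this section we prove the rank one case of Theorem~\ref{thm:A}. The argument lowers the degree of a characteristic factor. It is close in spirit to work of Peluse \cite{Peluse}, Frantzikinakis \cite{FrJoint}, and Best--Ferr\'e Moragues \cite{BM}, and to the work of Hong--Lim \cite{HL} on rational functions over finite fields.

\subsection{Host--Kra factors}
Let $(k,+)$ act ergodically on $(X,\mu)$ by transformations $\tau_a$. We recall the theory of \cite{HK}; see \cite{BTZ} and \cite[\S1.1 and Appendix A]{JST} for general countable abelian groups. Put $\mu^{[0]}=\mu$, and let $\mu^{[d+1]}$ be the relative square of $\mu^{[d]}$ over its invariant sets. These are measures on $X^{\{0,1\}^d}$ with the symmetries of the cube. Moreover, $\mu^{[d+1]}$ is the integral of the measures $\nu^{[d]}$ over the ergodic components $\nu$ of $\mu\times\mu$. A function $f$ is measurable for the factor $Z_{d-1}$ if and only if $f(x_0)$ agrees $\mu^{[d]}$-almost everywhere with a function of the other coordinates. We need the following facts.
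\begin{enumerate}[(H1)]
\item The factors $Z_d$ increase, $Z_0$ is trivial, and $L^2(Z_1)$ is spanned by eigenfunctions.
\item For $d\geq1$, the system $Z_d$ is a skew product $Z_{d-1}\times_\rho K$, where $K$ is a compact abelian group and $\rho$ has type $d$. In particular, for each character $\chi$ of $K$, the cocycle $\prod_{\epsilon\in\{0,1\}^d}\chi(\rho(z_\epsilon))^{(-1)^{|\epsilon|}}$ is a coboundary for the $d$th cube measure of $Z_{d-1}$.
\item Let $a_0,\ldots,a_n\in k$ be distinct, let $f_0,\ldots,f_n$ be bounded, and suppose that $\E(f_j|Z_n)=0$ for some $j$. Then $\avg_s\int\prod_i\tau_{sa_i}f_i\to0$.
\end{enumerate}
Here (H3) is the usual van der Corput estimate \cite[\S12]{HK}. Its proof applies over $k$ because multiplication by $a_i-a_j$ is an automorphism of $(k,+)$.

A \emph{vertical character} on $Z_d$ is a bounded function of the form $f(z,u)=\varphi(z)\chi(u)$. These span a dense subspace of $L^2(Z_d)$.

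\begin{lemma}\label{lem:vertical}
If $f$ is a vertical character on $Z_d$, then $f\otimes\ov f$ is measurable for the factor $Z_{d-1}$ of almost every ergodic component of $Z_d\times Z_d$.
\end{lemma}
\begin{proof}
Take $X=Z_d$. By (H2), the function $\prod_\epsilon\chi(u_\epsilon)^{(-1)^{|\epsilon|}}$ on $X^{\{0,1\}^d}$ is the product of a unimodular function of the $z_\epsilon$ and an invariant function. An invariant function takes equal values at $x$ and $x'$ for $\mu^{[d+1]}$-almost every $(x,x')$. So $f(x_0)\ov{f(x_0')}$ is a function of $z_0$, $z_0'$, and the pairs $(x_\epsilon,x_\epsilon')$ with $\epsilon\neq0$. By the definition of $Z_{d-1}$, the points $z_0$ and $z_0'$ are themselves functions of those pairs.
\end{proof}

\subsection{Averages along M\"obius images}
Fix distinct $x_0,\ldots,x_n\in k$. For $t\in k\setminus\{x_i\}$, put
\[\Lambda_t(f_0,\ldots,f_n)=\limsup\Big|\avg_s\int\prod_{i=0}^n\tau_{s/(x_i-t)}f_i\Big|.\]

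\begin{proposition}\label{prop:mobius}
Let $(k,+)$ act on $X$, not necessarily ergodically. Let $f_0,\ldots,f_n$ be bounded, with some $f_j$ orthogonal to the invariant functions. Then $\Lambda_t(f_0,\ldots,f_n)\to0$ as $t$ leaves every finite subset of $k$.
\end{proposition}
\begin{proof}
By Fatou's lemma, $\Lambda_t$ is at most the integral of its values on the ergodic components. By dominated convergence, we can thus assume that $X$ is ergodic. By (H3), we can assume that $X=Z_d$ for some $d\geq1$, and we use induction on $d$. The quantity $\Lambda_t$ is subadditive in each variable and is at most $\|f_i\|_2\prod_{l\neq i}\|f_l\|_\infty$. We can therefore expand the $f_i$ in a spanning set, one at a time.

If $d=1$, we can assume that each $f_i$ is an eigenfunction, with eigenvalue $\psi_i$, and that $\psi_j$ is nontrivial. The Pontryagin dual of $(k,+)$ is a vector space over $k$, and $\Lambda_t=0$ unless
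\[\sum_i(x_i-t)^{-1}\psi_i=0\]
in it. Cauchy matrices are invertible, so this holds for at most $n$ values of $t$.

If $d\geq2$, we can assume that each $f_i$ is a vertical character $\varphi_i\chi_i$, with $\int f_j=0$. If all the $\chi_i$ are trivial, the inductive hypothesis applies. Otherwise some $f_l$ is orthogonal to $L^2(Z_{d-1})$, and so to all eigenfunctions. Then $f_l\otimes\ov{f_l}$ has integral zero on almost every ergodic component of $X\times X$. The Cauchy--Schwarz inequality gives
\[\Lambda_t(f_0,\ldots,f_n)^2\le\Lambda_t(f_0\otimes\ov{f_0},\ldots,f_n\otimes\ov{f_n}).\]
By Lemma~\ref{lem:vertical} and induction, the right side tends to $0$ on almost every ergodic component, and hence on $X\times X$.
\end{proof}

\subsection{Conclusion}
We return to the notation of \S\ref{sec:walls}.

\begin{theorem}\label{thm:rankone}
Let $L$ act on a probability space, and let $f_0,\ldots,f_n$ be bounded functions fixed by $TU_\beta$. If $\pi f_0=0$, then $\int\prod_if_i(x_i)=0$ for all distinct $x_0,\ldots,x_n\in Y$.
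\end{theorem}
\begin{proof}
We can assume that no $x_i$ is $\infty$. Let $\tau$ be the action of $U_{-\beta}\cong k$, so that $f_i(a)=\tau_af_i$. By Lemma~\ref{lem:pair} and the mean ergodic theorem, $f_0$ is orthogonal to the $\tau$-invariant functions. For $s\neq0$, the map $x\mapsto s/(x-t)$ is induced by an element of $L$. So $|\int\prod_if_i(x_i)|=\Lambda_t(f_0,\ldots,f_n)$ for every $t$, and Proposition~\ref{prop:mobius} applies.
\end{proof}

\section{Crossing a wall II: the general case}\label{sec:wall}

We now prove Proposition~\ref{prop:wall}. Let $\beta$, $\lambda$, and $\bN$ be as there, let $\bV=\bV_\lambda$, and let $L$ and $Y$ be as in \S\ref{sec:walls}. The group $L$ centralizes $\lambda$, so it normalizes $V$ and permutes the ruled subgroups. Put $U=U_{-\beta}$. For $x\in Y$, let $\cF_x$ be the factor of sets fixed by the stabilizer of $x$ in $L$. Note that $\cF_x\subset\cI$.

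\subsection{The core}
For $y=l\cdot\infty$, put $\bN_y=l\bN l^{-1}$. This is well defined, and it also makes sense for $y\in\mathbb{P}^1(\ok)$. Let $\fH_y$ be the set of ruled subgroups $H$ such that
\[\dim(v\ov Hv^{-1}\cap\bN_y)>0\quad\text{for some }v\in\bV(\ok).\]
Let $\fH_*$ be the set of ruled subgroups that lie in $\fH_y$ for infinitely many $y\in Y$. These sets are families. Define
\[\cZ_*=\cZ(\fH_*)\quad\text{and}\quad\cZ_y=\cZ(\fH_y\cup\fH_*).\]
The \emph{core} $\cZ_*$ is $L$-invariant, and $l\cZ_y=\cZ_{ly}$ for $l\in L$.

\begin{lemma}\label{lem:core}
There is an integer $r$ such that each ruled subgroup outside $\fH_*$ lies in $\fH_y$ for at most $r$ points $y\in Y$. Moreover, $\fH_*$ and $\bN$ satisfy \eqref{eq:star}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ruled}(b), the groups $\ov H$ are fibers of a single constructible family. The sets $\{y\in\mathbb{P}^1(\ok) \mid H\in\fH_y\}$ are therefore also fibers of a single constructible family. Each is either cofinite or finite, and the finite ones have bounded size. This proves the first claim.

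For the second, let $H\in\fH_*$, and let $\bK$ be an $\bN(\ok)$-conjugate of $\ov H$ normalized by $\lambda$. Let $\Sigma\subset\bV\times\mathbb{P}^1$ be the set of $(v,y)$ with $\dim(v\bK v^{-1}\cap\bN_y)>0$. These intersections are groups, so their dimensions can be measured at the identity. By upper semicontinuity of fiber dimension, $\Sigma$ is closed. Since $\lambda$ normalizes $\bK$ and $\bN_y$, if $(v,y)\in\Sigma$ then $(\lambda(s)v\lambda(s)^{-1},y)\in\Sigma$ for all $s\neq0$. Letting $s\to0$ gives $(1,y)\in\Sigma$. This holds for infinitely many $y$, and hence for $y=\infty$. Thus $\dim(\bK\cap\bN)>0$, and so $\dim(\ov H\cap\bN)>0$.
\end{proof}

\subsection{Comparing entropies}

\begin{lemma}\label{lem:compare}
For every finite partition $\xi$ in $\cF_0$, we have $\hh_U(\xi|\cZ_\infty)=\hh_U(\xi|\cZ_*)$.
\end{lemma}
\begin{proof}
For $E\subset Y$, let $\xi(E)$ be the join of the translates $\xi(x)$ with $x\in E$. Since $U$ acts simply transitively on $Y\setminus\{\infty\}$, it is enough to prove that
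\begin{equation}\label{eq:bounded}
\II(\xi(E);\cZ_\infty|\cZ_*)\le2r\,\HH(\xi)\quad\text{for all finite }E\subset Y.
\end{equation}
The lemma then follows on dividing by $|E|$ along a F\o lner sequence.

We translate $E$ by the opposite root group. The abelian group $U_\beta$ fixes $0$ and acts simply transitively on $Y\setminus\{0\}$. We can thus choose a finite nonempty $F\subset U_\beta$ with $|FE|\le2|F|$. The points $u\infty$ with $u\in F$ are distinct. For a family $\fH\supset\fH_*$, put
\[\iota(\fH)=\II(\xi(FE);\cZ(\fH)|\cZ_*).\]
Then $\iota(\fH_*)=0$ and $\iota(\fH)\le2|F|\,\HH(\xi)$. Proposition~\ref{prop:concat} and \eqref{eq:super} give
\[\iota(\fH)+\iota(\fH')\le\iota(\fH\cup\fH')+\iota(\fH\cap\fH').\]

Consider the list of families $\fH_{u\infty}\cup\fH_*$ with $u\in F$. By repeatedly replacing two entries with their union and their intersection, we can sort it into a decreasing chain. This does not decrease the sum of the values of $\iota$. The $i$th term of the chain consists of the subgroups that lie in at least $i$ of the original entries. By Lemma~\ref{lem:core}, it equals $\fH_*$ for $i>r$. Hence
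\[\sum_{u\in F}\iota(\fH_{u\infty}\cup\fH_*)\le2r|F|\,\HH(\xi).\]
Each summand is at least $\II(\xi(uE);\cZ_{u\infty}|\cZ_*)=\II(\xi(E);\cZ_\infty|\cZ_*)$. This proves \eqref{eq:bounded}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
We have $f\in L^\infty(\cF_0)$ and $s_\beta f=f(\infty)$. Assume that $f\cdot\ov{f(\infty)}$ is not $N$-dependent. We must show that $f$ is not $NU$-dependent.

\emph{Step 1: $f$ is orthogonal to $L^2(\cZ_*\vee\bigvee_{x\neq0}\cF_x)$.} By Lemma~\ref{lem:core} and Proposition~\ref{prop:zero}, we have $\E(f\cdot\ov{f(\infty)}|\cZ_*)=0$. The group $L$ acts on $\Omega\times_{\cZ_*}\Omega$, and there Lemma~\ref{lem:pair} gives
\[\|\pi(f\otimes\ov f)\|_2^2=\|\E(f\cdot\ov{f(\infty)}|\cZ_*)\|_2^2=0.\]
Let $x_1,\ldots,x_n\in Y\setminus\{0\}$ be distinct, and let $g_i\in L^\infty(\cF_{x_i})$. Applying Theorem~\ref{thm:rankone} to $f\otimes\ov f$ and the $g_i\otimes\ov{g_i}$, we get $\|\E(fg_1\cdots g_n|\cZ_*)\|_2^2=0$, as desired.

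\emph{Step 2: an intermediate factor.} Let $\cK=\cZ(\{L\}|\cZ_*)$, formed with $\Gamma=L$. If $g\in L^\infty(\cF_0)$ and $\E(g|\cK)=0$, then $\pi(g\otimes\ov g)=0$ on $\Omega\times_\cK\Omega$ by Theorem~\ref{thm:FZ}. Since $\E(\cdot|\cK)$ preserves each $L^\infty(\cF_x)$, the argument of Step~1 shows that the $\cF_x$ are mutually independent over $\cK$.

The factor $\cK$ is built from $\cZ_*$ by $L$-compact extensions, which are also $U$-compact. By (E2) and \eqref{eq:pinsker}, it follows that $\cK\subset\Pi_U(\cZ_*)$. The function $\E(f|\cK)$ is thus measurable for both $\cF_0$ and $\Pi_U(\cZ_*)$. By (E3), it is measurable for $\cZ_*\vee\bigvee_{x\neq0}\cF_x$. Step~1 shows that it is orthogonal to $f$. Therefore $\E(f|\cK)=0$.

\emph{Step 3: passing from $\cZ_*$ to $\cZ_\infty$.} Let $\cD=\Pi_U(\cZ_\infty)$, which contains $\cK$. Let $\xi$ be a finite partition in $\cF_0$. By \eqref{eq:pinsker}, Lemma~\ref{lem:compare}, and the independence in Step~2,
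\[\HH(\xi|\cD)\geq\hh_U(\xi|\cD)=\hh_U(\xi|\cZ_\infty)=\hh_U(\xi|\cZ_*)\geq\hh_U(\xi|\cK)=\HH(\xi|\cK).\]
So $\cF_0$ and $\cD$ are independent over $\cK$. It follows that $\E(f|\cD)=\E(f|\cK)=0$.

\emph{Step 4: passing from $U$ to $NU$.} We claim that $\cI\cap\Pi_{NU}\subset\cD$. Every nontrivial ruled subgroup of $N$ lies in $\fH_\infty$. By Proposition~\ref{prop:pet}, the factors $v\cI$ with $v\in N$ are independent over $\cZ_\infty$. Let $\xi$ be a finite partition in $\cI$. A finite set $F\subset NU$ is a disjoint union of sets $vF_v$ with $v\in N$ and $F_v\subset U$. Since $U$ preserves $\cI$, we get
\[\HH(\xi^F)\geq\HH(\xi^F|\cZ_\infty)=\sum_v\HH(\xi^{F_v}|\cZ_\infty)\geq|F|\,\hh_U(\xi|\cZ_\infty).\]
Thus $\hh_{NU}(\xi)\geq\hh_U(\xi|\cZ_\infty)$, which proves the claim.

Since $\lambda(k^\times)$ fixes $f$ and normalizes $NU$, the function $\E(f|\Pi_{NU})$ is $\cI$-measurable. By Step~4 it is $\cD$-measurable, so by Step~3 it is orthogonal to $f$. It is therefore zero.
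\end{proof}

\end{document}
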